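\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sR}{{\mathcal R}}
\newcommand{\sZ}{{\mathcal Z}}
\newcommand{\TCH}{{\rm TCH}}
\newcommand{\TR}{{\rm TR}}
\newcommand{\TC}{{\rm TC}}
\newcommand{\dlog}{{\rm dlog}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\map}{{\rm map}}
\newcommand{\holim}{\operatornamewithlimits{holim}}
\newcommand{\wt}{\widetilde}
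\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\pair}[2]{\langle #1, #2\rangle}

\begin{document}
\title{Relative $K$-theory via 0-cycles at finite level}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Algebraic cycles, additive higher Chow groups, relative $K$-theory,
de Rham-Witt complex}
\subjclass[2020]{Primary 14C25; Secondary 19D55, 19E15}
\maketitle

\begin{quote}\emph{Abstract.}
Gupta and Krishna identified the relative $K$-groups of $R[x]/(x^e)$, as a
pro-system in $e$, with additive Chow groups of 0-cycles when $R$ is a
semi-local ring of a smooth variety over a perfect field of characteristic
$p>0$. We describe every individual group, for every $e$ and over every field
of characteristic $p$. Cycle class maps identify it with a direct sum of
explicit quotients of additive Chow groups of 0-cycles. For $p\mid e$, this
solves the extension problem in the exact sequence of Hesselholt and Madsen.
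We also determine the part of relative $K$-theory that comes from 0-cycles
for an arbitrary fat point, and show that it is everything in the graded case.
\end{quote}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:Intro}
Bloch and Esnault \cite{BE} introduced additive higher Chow groups in the hope
of describing the $K$-theory of truncated polynomial rings by algebraic
cycles. Gupta and Krishna obtained such a description in the category of
pro-abelian groups, first in characteristic zero \cite{GK0} and then in
characteristic $p>0$ \cite{GK}.

Call a ring $R$ \emph{geometric} if it is regular, semi-local and essentially
of finite type over some field of characteristic $p$. For such a ring,
\cite[Theorem~1.1]{GK} provides an injective cycle class map
\begin{equation}\label{eqn:GK}
\{\TCH^n(R,n;e)\}_e \to \{K_n(R[x]/(x^e),(x))\}_e .
\end{equation}
It is shown there to be bijective if the ground field is perfect, and to agree
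with an explicit map $cyc_R$ on cycles if the ground field is infinite.

Much of the $K$-theory is lost in the passage to pro-groups. For instance,
$K_{2i+1}(\F_p[x]/(x^e),(x))$ has order $p^{(i+1)(e-1)}$, but for $i \ge 1$
these groups form the zero pro-group. Our aim is to describe each group
$K_n(R[x]/(x^e),(x))$ in full by 0-cycles, with no hypothesis on $e$ or on
the ground field.

To do so, we allow coefficients in the cycle class map. Let $k$ be a perfect
field of characteristic $p$. By a \emph{fat point} we mean a
finite-dimensional $k$-algebra $B$, possibly non-commutative, with an
augmentation $B\to k$ whose kernel is nilpotent. For a $k$-algebra $R$, let
$\wt K_*(B\otimes_kR)$ be the kernel of the map to $K_*(R)$. Let $NK_*(B)$ be
the kernel of the map $K_*(B[c])\to K_*(B)$ given by $c\mapsto 0$.

Let $t,y_1,\dots,y_{q-1}$ be the coordinates of $\A^1_R\times\square^{q-1}$.
A \emph{finite cycle} is an integral closed subscheme $Z$ of codimension $q$
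which is finite over $R$ and on which all coordinates are units. For geometric
$R$, the finite cycles generate $\TCH^q(R,q;m)$ (Lemma~\ref{lem:Gen}). Given
$\beta\in NK_l(B)$, we substitute $t^{-1}$ for $c$ and put
\begin{equation}\label{eqn:Cyc}
cyc_\beta(Z)=\tr_{Z/R}\bigl(\beta(t^{-1})\cdot\{y_1,\dots,y_{q-1}\}\bigr)
\in\wt K_{l+q-1}(B\otimes_kR).
\end{equation}
The map $cyc_R$ is the case $B=\F_p[x]/(x^e)$ and $\beta=1-cx$.

The additive Chow groups of 0-cycles carry a differential $d$ and operators
$V_r$, the latter being pull-back along $t\mapsto t^r$. For fixed $e$, let
$\ov{\TCH}{}^q(R,q;m)$ be the quotient of $\TCH^q(R,q;m)$ by the images of
$V_e$ and of $dV_{2e},dV_{3e},\dots$. Our main result is the following.

\begin{thm}\label{thm:Main}
Let $e\ge2$. There are classes $\beta_i\in NK_{2i+1}(\F_p[x]/(x^e))$ for
$i\ge0$, with $\beta_0=1-cx$, such that the following hold for all $n\ge1$.
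\begin{enumerate}
\item For every geometric ring $R$, the maps $cyc_{\beta_i}$ induce a natural
isomorphism
\[
\bigoplus_{0\le i<n/2}\ov{\TCH}{}^{n-2i}(R,n-2i;(i+1)e)
\xrightarrow{\ \cong\ }K_n(R[x]/(x^e),(x)).
\]
\item Let $S_i=\{1,\dots,(i+1)e\}\setminus\{2e,3e,\dots\}$. For every regular
Noetherian $\F_p$-algebra $R$, the classes $\beta_i$ induce a natural
isomorphism
\[
\bigoplus_{0\le i<n/2}
\frac{\W_{S_i}\Omega^{n-1-2i}_R}{V_e\Omega_R^{n-1-2i}}
\xrightarrow{\ \cong\ }K_n(R[x]/(x^e),(x)).
\]
\end{enumerate}
\end{thm}

The summand $i=0$ recovers the theorem of Gupta and Krishna, without its
conditions on the ground field. It also answers at finite level the question
of Bloch and Esnault recalled in \cite[\S~1]{GK}: whether $cyc_R$ respects
rational equivalence, and whether it is then bijective.

\begin{cor}\label{cor:Main}
Let $R$ be geometric, $n\ge1$ and $e\ge2$.
\begin{enumerate}
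\item The map $cyc_R\colon\TCH^n(R,n;e)\to K_n(R[x]/(x^e),(x))$ is well
defined. Its kernel is $V_e\TCH^n(R,n;1)$. Its image has a natural complement,
the sum of the terms with $i\ge1$ in Theorem~\ref{thm:Main}.
\item This map factors through $\TCH^n(R,n;e-1)$ if and only if $p\nmid e$,
or $n=1$, or $\Omega^{n-1}_R=0$.
\item As $e$ varies, these maps form an isomorphism of pro-abelian groups.
\end{enumerate}
\end{cor}

The closest earlier result at finite level is the long exact sequence of
Hesselholt and Madsen \cite{HM-poly,HM-nil},
\begin{multline}\label{eqn:HM}
\cdots\to\bigoplus_{i\ge0}\W_{i+1}\Omega_R^{n-1-2i}\xrightarrow{V_e}
\bigoplus_{i\ge0}\W_{(i+1)e}\Omega_R^{n-1-2i}\\
\to K_n(R[x]/(x^e),(x))\to\cdots,
\end{multline}
on which our proof relies. See \cite{Speirs} and \cite{Rig} for other
approaches and generalizations. Krishna and Park \cite{KP}, extending work of
R\"ulling \cite{R}, identified the de Rham-Witt groups with additive Chow
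groups, and noted the resulting connection between cycles and these
$K$-groups.

If $p\nmid e$, then $V_e$ is injective and \eqref{eqn:HM} already gives an
abstract isomorphism as in Theorem~\ref{thm:Main}. The new point in this case
is its realization by cycle class maps. Likewise, an abstract pro-isomorphism
as in Corollary~\ref{cor:Main}(3) follows from Hesselholt's work
\cite{H-tower}. If $p\mid e$, then $V_e$ has a kernel in general, and
\eqref{eqn:HM} determines the $K$-groups only up to an extension. This
extension need not split (Example~\ref{exm:Nonsplit}). To our knowledge,
Theorem~\ref{thm:Main}(2) is then new even as a computation of abelian groups.

Our second result treats all fat points. Let $\sR$ be the completed big
Cartier-Raynaud ring of $k$. It is topologically generated by $F_r$, $V_r$,
$d$ and the Teichm\"uller elements of $k$ (see \S~\ref{sec:TR}). It acts from
the right on $NK_*(B)$, and from the left on
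$\wh{\TCH}(R)=\bigoplus_q\varprojlim_m\TCH^q(R,q;m)$, whose $q$-th summand we
place in degree $q-1$.

\begin{thm}\label{thm:Fat}
Let $B$ be a fat point and $R$ a geometric $k$-algebra. Then the cycle class
map
\[
NK_*(B)\otimes_{\sR}\wh{\TCH}(R)\to\wt K_*(B\otimes_kR),
\qquad\beta\otimes z\mapsto cyc_\beta(z),
\]
is injective. Its image is the image of $NK_*(B\otimes_kR)$ under
$c\mapsto1$. It is an isomorphism if $B$ is non-negatively graded with
$B_0=k$. The same holds for every regular Noetherian $k$-algebra $R$, with
$\W\Omega^*_R$ in place of $\wh{\TCH}(R)$.
\end{thm}

The use of Cartier operators on $K$-groups goes back to Bloch and to Stienstra
\cite{St}. K\"unneth formulas for $NK$-groups in characteristic zero are due
to Corti\~nas, Haesemeyer, Walker and Weibel \cite{CHWW}.

We show in \S~\ref{sec:Sharp} that regularity cannot be omitted from
Theorem~\ref{thm:Main}(2), and that surjectivity in Theorem~\ref{thm:Fat} can
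fail without a grading. The latter example is non-commutative. We do not know
whether there is a commutative one.

\subsection{Outline of the proofs}
By a theorem of Blumberg-Mandell \cite{BM} and McCandless \cite{McC}, the
functor $\TR$ is corepresented by the reduced topological Hochschild homology
of the affine line (see also \cite{AN}). A de Rham-Witt form is therefore a
morphism of cyclotomic spectra, and can be applied to a class in $NK_*(B)$.
We show in \S~\ref{sec:CCM} that the resulting pairing is \eqref{eqn:Cyc}.

The same principle reduces the extension problem in \eqref{eqn:HM} to the ring
$\F_p[c]$. The key step is Lemma~\ref{lem:Key}. It says that certain
generators in \eqref{eqn:HM} descend to $\F_p[c^{p^h}]$, and that the descended
classes account for the kernel of $V_e$. We assemble the $\beta_i$ from these
classes in \S~\ref{sec:Proofs}. In \S~\ref{sec:Fat}, we prove
Theorem~\ref{thm:Fat} by means of a two-term resolution of the topological
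Hochschild homology of $R$ by sums of corepresenting objects.

\section{The de Rham-Witt complex and 0-cycles}\label{sec:Prelim}
This section collects the known results that we use, together with two
elementary consequences.

\subsection{Notations}
Throughout, $k$ is a perfect field of characteristic $p$, and $I_p$ is the set
of positive integers prime to $p$. A regular ring is a regular Noetherian
commutative $k$-algebra. It is a filtered colimit of smooth $k$-algebras by
Popescu's theorem, and we extend statements about smooth algebras in this way
without comment. We suppress signs which depend only on degrees. We write
$\T$ for the circle group, $C_m$ for its subgroup of order $m$, and $\C(m)$
for its character of weight $m$.

\subsection{De Rham-Witt forms}
For a finite truncation set $S$, there is a decomposition
\begin{equation}\label{eqn:Typ}
\W_S\Omega^*_R\cong\prod_{j\in I_p}W_{s(j)}\Omega^*_R,
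\qquad s(j)=\#\{r\ge0\mid p^rj\in S\}.
\end{equation}
The component $\omega_j$ of $\omega$ is the restriction of $F_j\omega$. For
$m\in I_p$, the operator $V_{p^vm}$ maps the factor $j$ to the factor $mj$ by
$mV^v$ (see \cite[\S~1]{H-tower}). In the limit, we get
$\W\Omega^*_R\cong\prod_jW\Omega^*_R$.

On $W\Omega^*_R$ we have $FV=VF=p$, $FdV=d$, $dF=pFd$ and $Vd=pdV$. If $R$ is
regular, then $W\Omega^*_R$ is a strict Dieudonn\'e complex
\cite{Illusie,BLM}. In particular, it has no $p$-torsion, and
\begin{equation}\label{eqn:Strict}
W_s\Omega^*_R=\frac{W\Omega^*_R}{V^sW\Omega^*_R+dV^sW\Omega^*_R},
\qquad d^{-1}(p^sW\Omega^*_R)=F^sW\Omega^*_R .
\end{equation}
The next lemma is a variant of the exact sequences of Illusie and Raynaud
\cite{Illusie,IR}. We write $/V^v$ for the quotient by the image of $V^v$.

\begin{lem}\label{lem:Exact}
Let $R$ be regular, $h\ge1$ and $w\ge v\ge1$. Then the following sequence is
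exact:
\[
0\to W_{w+h}\Omega^a_R/V^v\xrightarrow{F^h}W_w\Omega^a_R/V^v
\xrightarrow{F^vdV^h}W_h\Omega^{a+1}_R\xrightarrow{V^v}W_{h+v}\Omega^{a+1}_R .
\]
\end{lem}
\begin{proof}
The relations above show that the maps are well defined. They form a complex
because $F^vdV^hF^h=p^hF^vd$ and $V^vF^vdV^h=dV^{h+v}F^v$. To prove exactness,
we lift to $W\Omega^*_R$ and use \eqref{eqn:Strict}.

Suppose $F^h\omega=V^v\alpha+dV^w\gamma$. Subtracting $dV^{w+h}\gamma$ from
$\omega$, we may assume $\gamma=0$. Then $d\alpha=F^vdF^h\omega$ is divisible
by $p^h$. Hence $\alpha=F^h\alpha'$ and $\omega=V^v\alpha'$.

Suppose $F^vdV^h\omega=V^h\alpha+dV^h\gamma$. Subtracting $V^v\gamma$ from
$\omega$, we may assume $\gamma=0$. Applying $F^h$ gives
$F^vd\omega=p^h\alpha$. Thus $d\alpha=0$, so that $\alpha=F^v\alpha'$ and
$d\omega=p^h\alpha'$. Hence $\omega$ lies in the image of $F^h$.

Suppose finally that $V^v\xi=V^{h+v}\alpha+dV^{h+v}\gamma$. Subtracting
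$V^h\alpha$ from $\xi$, we may assume $\alpha=0$. Then $p^v\xi=dV^h\gamma$ and
$d\gamma=p^vF^h\xi$. So $\gamma=F^v\omega$ for some $\omega$, and
$\xi=F^vdV^h\omega$.
\end{proof}

\subsection{Additive 0-cycles}
We define $\TCH^q(R,q;m)$ as in \cite[\S~2.4]{GK}, with
$\square={\mathbb P}^1\setminus\{1\}$. For geometric $R$, the theorem of
R\"ulling \cite{R} and Krishna-Park \cite[Theorem~1.1]{KP} gives a natural
isomorphism of restricted Witt complexes
\begin{equation}\label{eqn:Tau}
\tau\colon\W_m\Omega_R^{q-1}\xrightarrow{\cong}\TCH^q(R,q;m).
\end{equation}
Let $f\in1+tR[t]$ represent $w\in\W_m(R)$, so that $1-at$ represents $[a]$.
Then $\tau$ sends $w\,\dlog[u_1]\cdots\dlog[u_{q-1}]$ and
$dw\,\dlog[u_2]\cdots\dlog[u_{q-1}]$ to the cycles
\begin{equation}\label{eqn:Cycles}
\{f(t)=0,\ y_i=u_i\}\quad\text{and}\quad
\{f(t)=0,\ ty_1=1,\ y_i=u_i\ (i\ge2)\},
\end{equation}
respectively (see \cite[\S\S~5.3, 7.1]{GK}). A finite cycle has no boundary
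and satisfies the modulus condition for all $m$.

\begin{lem}\label{lem:Gen}
If $R$ is geometric, then finite cycles generate $\TCH^q(R,q;m)$.
\end{lem}
\begin{proof}
The group is a $\Z_{(p)}$-module, and finite push-forward takes finite cycles
to multiples of finite cycles. After tensoring $R$ with an extension of $\F_p$
of degree prime to $p$, we may therefore assume that all its residue fields
have at least five elements. By the Chinese remainder theorem, each element of
$R$ is then a sum of two elements of $U=\{u\mid u,1-u\in R^\times\}$. So the
$R$-algebra $\Omega^*_R$ is generated by $\dlog\,U$.

The kernel of $\W_m\Omega^*_R\to\W_{m-1}\Omega^*_R$ is
$V_m\Omega^*_R+dV_m\Omega^*_R$, and $V_m$ commutes with multiplication by
$\dlog[u]$. By induction on $m$, the cycles \eqref{eqn:Cycles} with $u_i\in U$
generate. We may change $f$ modulo $t^{m+1}$ so that it is monic and $f(1)=1$.
The components of these cycles are then finite cycles.
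\end{proof}

\subsection{Cyclotomic spectra}\label{sec:TR}
Let $T(A)$ be the topological Hochschild homology of a $k$-algebra $A$. Let
$\sC$ be the $\infty$-category of bounded below $T(k)$-modules in cyclotomic
spectra \cite{NS}. We write $\otimes$ for the tensor product over $T(k)$, so
that $T(A\otimes_kA')=T(A)\otimes T(A')$.

Only the prime $p$ plays a role in $\sC$. By \cite[Chapter~II]{NS}, each
$T\in\sC$ has functorial genuine fixed points $\TR^s(T)=T^{C_{p^{s-1}}}$. We
denote their limit under restriction by $\TR(T)$. For regular $R$, Hesselholt
\cite{H-curves} proved that
\begin{equation}\label{eqn:HKR}
\TR^s_*(T(R))=W_s\Omega^*_R[\sigma]\quad(|\sigma|=2),
\qquad\TR_*(T(R))=W\Omega^*_R,
\end{equation}
compatibly with $F$, $V$, $d$ and products. The class of a unit $u$ in
$K_1(R)$ acts on these groups as $\dlog[u]$, see \cite{GH-schemes}.

Let $Q$ be the fiber of the map $T(k[c])\to T(k)$ given by $c\mapsto0$. It is
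the sum of the spectra $T(k)\wedge(\T/C_m)_+$ over $m\ge1$, where $m$ is the
degree in $c$. The terms for which $m$ is a power of $p$ form a cyclotomic
summand $P$. By \eqref{eqn:HKR}, $\pi_*P$ is the free $k[\sigma]$-module on
\begin{equation}\label{eqn:Basis}
F^r[c]=c^{p^r}\quad\text{and}\quad F^rd[c]=c^{p^r-1}dc\qquad(r\ge0).
\end{equation}
The substitutions $c\mapsto c^j$ give an equivalence
$\bigoplus_{j\in I_p}P\simeq Q$.

The $p$-typical form of the corepresentability theorem (\cite{BM},
\cite[Theorem~B]{McC}) says that evaluation at $[c]\in\TR_0(P)$ is an
equivalence
\begin{equation}\label{eqn:Corep}
\map_{\sC}(P,T)\xrightarrow{\simeq}\TR(T).
\end{equation}
So each $\omega\in\TR_a(T)$ is the image of $[c]$ under a map
$\Sigma^aP\to T$. In particular, an identity between stable natural operations
holds for all $\omega$ once it holds for $[c]$.

We set $\W_*(T)=\pi_*\map_\sC(Q,T)=\prod_{j\in I_p}\TR_*(T)$. For regular $R$,
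we identify $\W_*(T(R))$ with $\W\Omega^*_R$ by \eqref{eqn:Typ} and
\eqref{eqn:HKR}. The map $Q\to T(R)$ given by $c\mapsto a$ then corresponds to
$[a]$.

Let $\sR=\pi_*{\rm End}_\sC(Q)^{\rm op}$ be the ring of stable natural
operations on $\W_*(-)$. Evaluation at $[c]$ identifies it with
$\ker(\W\Omega^*_{k[c]}\to\W(k))$. This is the Cartier-Raynaud ring of
Theorem~\ref{thm:Fat}.

\section{The cycle class map with coefficients}\label{sec:CCM}
In this section, $B$ is an arbitrary fat point. We show that \eqref{eqn:Cyc}
respects rational equivalence when the modulus is large enough.

\subsection{A pairing with de Rham-Witt forms}
Let $X$ be the fiber of $T(B)\to T(k)$. Consider the exact functor
\[
\Phi(T)=\TC(X\otimes T)
\]
on $\sC$, and write $\Phi_*$ for its homotopy groups. By McCarthy's theorem
\cite{McCarthy}, $\Phi_*(T(A))=\wt K_*(B\otimes_kA)$ for every $k$-algebra
$A$. If $R$ is regular, then $NK_*(R)=0$, and so
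$\Phi_*(Q\otimes T(R))=NK_*(B\otimes_kR)$. In particular, $NK_*(B)=\Phi_*(Q)$
is a right $\sR$-module.

Functoriality of $\Phi$ gives pairings
\[
NK_*(B)\otimes_\sR\W_*(T)\to\Phi_*(T),\qquad
\Phi_*(P)\otimes\TR_*(T)\to\Phi_*(T).
\]
We denote both by $\pair{\beta}{\omega}=\Phi(\omega)(\beta)$. For
$\beta\in\Phi_*(P)$ and $j\in I_p$, they are related by
\begin{equation}\label{eqn:Comp}
\pair{\beta(c^j)}{\omega}=\pair{\beta}{\omega_j}.
\end{equation}

\begin{lem}\label{lem:Sums}
\begin{enumerate}
\item If $T=\bigoplus_\alpha T_\alpha$ is a direct summand of $T(A)$ for some
$k$-algebra $A$, then $\Phi_*(T)=\bigoplus_\alpha\Phi_*(T_\alpha)$.
\item If $\beta\in\Phi_*(P)$, then
$\pair{\beta}{V^s[c]}=\pair{\beta}{dV^s[c]}=0$ for $s\gg0$.
\end{enumerate}
\end{lem}
\begin{proof}
The functor $\TC/p$ commutes with colimits of connective cyclotomic spectra
\cite[Theorem~G]{CMM}. So $\bigoplus_\alpha\Phi(T_\alpha)\to\Phi(T)$ is an
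equivalence modulo $p$. Relative $K$-groups of nilpotent ideals in
$\F_p$-algebras are $p$-primary torsion \cite{GH-rel}. Hence so are the
homotopy groups of both sides, and (1) follows.

For (2), write $Q\simeq\bigoplus_{s\ge1}P$, and let $[c]_s$ be the class $[c]$
of the $s$-th summand. The series $\omega=\sum_sV^s[c]_s$ converges in
$\TR_0(Q)\subset W(k[c])$. The $s$-th components of $\pair{\beta}{\omega}$ and
$\pair{\beta}{d\omega}$ are the two classes in (2). Almost all components
vanish by (1).
\end{proof}

By (1), every element of $NK_*(B)$ is a finite sum of classes $\beta(c^j)$
with $\beta\in\Phi_*(P)$ and $j\in I_p$. Now (2), \eqref{eqn:Comp} and
\eqref{eqn:Strict} give the following. For each $\beta\in NK_*(B)$, there is
an integer $m$ such that $\pair{\beta}{-}$ factors through $\W_m\Omega^*_R$
for all regular $R$.

\subsection{The formula on cycles}

\begin{prop}\label{prop:CCM}
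Let $R$ be a geometric $k$-algebra and $\beta\in NK_*(B)$. Suppose that
$\pair{\beta}{-}$ factors through $\W_m\Omega^{q-1}_R$. Then the homomorphism
$\pair{\beta}{\tau^{-1}(-)}$ on $\TCH^q(R,q;m)$ is given by \eqref{eqn:Cyc} on
every finite cycle.
\end{prop}
\begin{proof}
We may assume that $R$ is a domain. Let $Z$ be a finite cycle, $A=\sO(Z)$ and
$a=q-1$. Since $R$ is regular, $A$ is a perfect $R$-module. Restriction of
scalars thus defines a transfer $T(A)\to T(R)$ in $\sC$. Let
$\omega_Z\in\W\Omega^a_R$ be the composite
\[
\Sigma^aQ\xrightarrow{c\,\mapsto\,t^{-1}}\Sigma^aT(A)
\xrightarrow{\{y_1,\dots,y_a\}}T(A)\xrightarrow{\tr}T(R),
\]
where the symbol acts through its image in $\TC_a(A)$. The cyclotomic trace is
multiplicative and natural for exact functors \cite{BGT}. So $\Phi$ turns the
three arrows into substitution, multiplication and transfer in $K$-theory.
Hence $\pair{\beta}{\omega_Z}=cyc_\beta(Z)$.

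It remains to prove that $\tau(\omega_Z)=[Z]$. Let $L_0$ be the fraction field
of $R$. The map $\W_m\Omega^a_R\to\W_m\Omega^a_{L_0}$ is injective
\cite[Lemma~4.1]{GK}, and both sides commute with localization. We may
therefore assume that $R=L_0$, and that $A$ is a finite field extension $L$.
If $L=L_0$, then $\omega_Z=[t^{-1}]\dlog[y_1]\cdots\dlog[y_a]$, and we use
\eqref{eqn:Cycles}.

It now suffices to compare two maps $\W\Omega^a_L\to\W\Omega^a_{L_0}$: the
transfer, and the push-forward of cycles transported by $\tau$. Both are
transitive and compatible with base change. Both become multiplication by
$[L:L_0]$ after composition with pull-back from $L_0$. As all the groups are
torsion-free, pull-back along a finite extension is injective.

If $L/L_0$ is separable, both maps become the sum over all embeddings after
pull-back to a Galois closure, so they agree. If $L/L_0$ is purely inseparable
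of degree $p$, then the absolute Frobenius of $L$ factors through $L_0$. It
acts on $\W\Omega^a_L$ as $p^aF_p$, and $V_pF_p=p$. So
$p^{a+1}\W\Omega^a_L$ lies in the image of $\W\Omega^a_{L_0}$. The two maps
agree on this image, and hence everywhere by torsion-freeness. The general
case follows by transitivity.
\end{proof}

\section{The extension problem for truncated polynomials}\label{sec:Ext}
In this section and the next, $k=\F_p$ and $B=\F_p[x]/(x^e)$. We write
$e=p^ve'$ with $e'\in I_p$.

\subsection{The Hesselholt-Madsen sequence}\label{sec:HM}
Let $N_m$ be the part of degree $m$ in $x$ of the cyclic bar construction of
the pointed monoid $\{0,1,x,\dots,x^{e-1}\}$. Then
$X\otimes T=\bigoplus_{m\ge1}T\wedge N_m$. Put
$\lambda_m=\C(1)\oplus\dots\oplus\C(\lfloor(m-1)/e\rfloor)$. By
\cite[Theorem~B]{HM-poly}, $N_m$ is the cofiber of the projection
\[
S^{\lambda_m}\wedge(\T/C_{m/e})_+\to S^{\lambda_m}\wedge(\T/C_m)_+,
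\]
where the source is trivial if $e\nmid m$.

Let $Y$ be a genuine $\T$-spectrum which is a $T(\F_p)$-module, and write
$Y^\T=\holim_FY^{C_{p^r}}$. For $m=p^rj$ with $j\in I_p$, one obtains a cofiber
sequence
\begin{equation}\label{eqn:Stage}
\Sigma(Y\wedge S^{\lambda_m})^{C_{p^{r-v}}}\xrightarrow{V^v}
\Sigma(Y\wedge S^{\lambda_m})^{C_{p^r}}\xrightarrow{\epsilon}(Y\wedge N_m)^\T
\end{equation}
which is natural in $Y$. Its first term is zero if $e\nmid m$, and we have
absorbed the unit $e'$ in the first map.

For $T\in\sC$, the restriction maps give
\[
\Phi(T)=\prod_{j\in I_p}\Phi^j(T),\qquad
\Phi^j(T)=\holim_r\,(T\wedge N_{p^rj})^\T .
\]
Fix $j$. The limit of \eqref{eqn:Stage} over $r$ yields an exact sequence
\begin{equation}\label{eqn:LES}
\cdots\to E'_{n-1}(T)\xrightarrow{V^v}E_{n-1}(T)\xrightarrow{\epsilon}
\Phi^j_n(T)\xrightarrow{\partial}E'_{n-2}(T)\to\cdots,
\end{equation}
with $E'=0$ if $e'\nmid j$. In each degree, the product over $j$ is finite and
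the limits over $r$ are attained. All this is
\cite[Proposition~4.2.3]{HM-poly}; see \cite[\S~2]{H-tower} for this form.
These references take $T=T(A)$. Their construction uses only the spaces $N_m$
and the fact that $T$ is a bounded below cyclotomic spectrum, so it is natural
in $T\in\sC$.

Write $\TR^{r+1}_{n-\lambda}(A)=\pi_n(T(A)\wedge S^\lambda)^{C_{p^r}}$ for a
complex representation $\lambda$ of $\T$. We need two computations of
Hesselholt and Madsen.
\begin{enumerate}
\item[(a)] The group $\TR^{r+1}_{n-\lambda}(\F_p)$ is zero for odd $n$. For
$n=2i$, it is cyclic of order $p^{s}$, where $s$ is the number of
$b\in\{0,\dots,r\}$ with $\dim_\C\lambda^{C_{p^b}}\le i$. The maps $F$ between
these groups are surjective. See \cite[Proposition~9.1]{HM-Witt} and
\cite{HM-nil}.
\item[(b)] For regular $R$, multiplication by generators of the groups in (a)
identifies $\TR^{r+1}_{n-\lambda}(R)$ with $\bigoplus_iW_s\Omega_R^{n-2i}$,
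where $s$ depends on $i$ as in (a). See \cite{HM-nil} and
\cite[Theorem~11]{H-hand}.
\end{enumerate}

Put
\[
s_i=\#\{r\ge0\mid p^rj\le(i+1)e\}\qquad(i\ge-1).
\]
For $m=p^rj$ and $b\le r$, we have $\dim_\C\lambda_m^{C_{p^b}}\le i$ if and
only if $p^{r-b}j\le(i+1)e$. So $E_{2i}(T(\F_p))$ is cyclic of order
$p^{s_i}$. Choose a generator $g_i$, and let $g'_i=F^vg_i$ if $e'\mid j$. For
regular $R$, we then have
\begin{equation}\label{eqn:Terms}
E_n(T(R))=\bigoplus_{i\ge0}W_{s_i}\Omega_R^{n-2i}\,g_i,\qquad
E'_n(T(R))=\bigoplus_{i\ge0}W_{s_i-v}\Omega_R^{n-2i}\,g'_i .
\end{equation}
The second formula applies when $e'\mid j$, and $W_s=0$ for $s\le0$. The
projection formula gives $V^v(\omega g'_i)=V^v(\omega)g_i$.

\subsection{The key lemma}
We apply this to the summand $P$ of $T(\F_p[c])$. The corresponding summand of
$W_s\Omega^*_{\F_p[c]}$ is a sum of pieces $(W_s\Omega^a)_\nu$ of weight
$p^\nu$, with $\nu\in\Z$ and $a\in\{0,1\}$ (see \cite[I.2]{Illusie}).
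\begin{itemize}
\item For $\nu\ge0$, they are cyclic of order $p^s$, generated by $F^\nu[c]$
and $F^\nu d[c]$, respectively.
\item For $\nu<0$, they are cyclic of order $p^{\max(s+\nu,0)}$, generated by
$V^{-\nu}[c]$ and $dV^{-\nu}[c]$, respectively.
\end{itemize}
Inside $\TR^s_*(P)$, the pieces of weight $p^\nu$ belong to the summand
$T(\F_p)\wedge(\T/C_{p^{s-1+\nu}})_+$ of $P$.

\begin{lem}\label{lem:Key}
Suppose that $v\ge1$, $e'\mid j$ and $h:=s_{i-1}-v\ge1$. Then there are
$\beta\in\Phi^j_{2i+1}(P)$ and $u\in\Z_p^\times$ such that
\[
\beta(c^{p^h})=\epsilon([c]g_i)\qquad\text{and}\qquad
\partial\beta=u\,(F^vdV^h[c])\,g'_{i-1}.
\]
\end{lem}
\begin{proof}
Choose $r\ge s_i$ so large that the limits in \eqref{eqn:LES} are attained at
$m=p^rj$ in degrees at most $2i+2$. Write $\lambda=\lambda_m$. Then
$\Phi^j_{2i+1}(P)$ is the sum of the groups
\[
G_\nu=\pi_{2i+1}\bigl(T(\F_p)\wedge(\T/C_{p^{r+\nu}})_+\wedge N_m\bigr)^\T
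\qquad(\nu\ge-r).
\]
The substitution $c\mapsto c^p$ maps $G_\nu$ to $G_{\nu+1}$. The sequence
\eqref{eqn:Stage} respects the decomposition of $P$, and $\F_p[c]$ has no
forms of degree greater than one. So \eqref{eqn:Terms} gives exact sequences
\begin{equation}\label{eqn:Weight}
0\to(W_v\Omega^0)_\nu\,g_i\xrightarrow{\epsilon}G_\nu\xrightarrow{\partial}
(W_h\Omega^1)_{\nu+v}\,g'_{i-1}\xrightarrow{V^v}
(W_{h+v}\Omega^1)_\nu\,g_{i-1}.
\end{equation}
Similarly, $G=\Phi^j_{2i+1}(T(\F_p))$ is cyclic of order $p^v$, generated by
$\epsilon(g_i)$. Let $\ev\colon G_\nu\to G$ be induced by $c\mapsto1$.

For $\nu=0$, the last map in \eqref{eqn:Weight} sends the generator $F^vd[c]$
to $p^vd[c]$. Both elements have order $p^h$, so this map is injective. Thus
$G_0$ is generated by $\epsilon([c]g_i)$, and $\ev\colon G_0\to G$ is
bijective.

We claim that $\ev\colon G_{-h}\to G$ is surjective. Put $b=r-h$ and
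$\lambda'=\lambda\oplus\C(p^b)$. The map $\ev$ is induced by the first arrow
of the cofiber sequence
\[
(\T/C_{p^b})_+\to S^0\xrightarrow{\iota}S^{\C(p^b)}.
\]
So we have to show that $\iota_*\epsilon(g_i)=0$.

As a $C_{p^r}$-space, $\T/C_{p^b}$ has one 0-cell and one 1-cell, both of type
$C_{p^r}/C_{p^b}$. Stably, the attaching map is $1-\zeta$ for a generator
$\zeta$ of $C_{p^r}$. It induces zero on the homotopy groups of the fixed
points of a $\T$-spectrum, because $\T$ is connected. Since the odd groups in
(a) vanish, we get an exact sequence
\[
\TR^{r+1}_{2i-\lambda}(\F_p)\xrightarrow{\iota_*}
\TR^{r+1}_{2i-\lambda'}(\F_p)\to\TR^{b+1}_{2i-2-\lambda}(\F_p)\to0 .
\]
By (a), the length of the last group is the number of integers $r'$ with
$h\le r'\le r$ and $p^{r'}j\le ie$. This number is $s_{i-1}-h=v$. The middle
group is cyclic, so $\iota_*g_i=p^vg=V^vF^vg$ for some $g$. Applying
\eqref{eqn:Stage} to $Y=T(\F_p)\wedge S^{\C(p^b)}$, we find
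$\iota_*\epsilon(g_i)=\epsilon(V^vF^vg)=0$. This proves the claim.

Choose $\beta\in G_{-h}$ with $\ev(\beta)=\epsilon(g_i)$. The class
$\beta(c^{p^h})$ lies in $G_0$ and has the same image under $\ev$, so it equals
$\epsilon([c]g_i)$.

For $\nu=-h$, the two neighbors of $G_\nu$ in \eqref{eqn:Weight} have orders
$p^{\max(v-h,0)}$ and $p^{\min(v,h)}$. Their product is $p^v$, while $\beta$
has order at least $p^v$. It follows that $\beta$ generates $G_{-h}$, and that
$\partial\beta$ generates $(W_h\Omega^1)_{v-h}\,g'_{i-1}$. The element
$(F^vdV^h[c])\,g'_{i-1}$ is another generator of this cyclic group, and the
lemma follows.
\end{proof}

\subsection{Solution of the extension problem}
Let $j_i$ be the prime-to-$p$ part of $(i+1)e$. For regular $R$, define
quotients of $W\Omega^a_R$ by
\[
M^a_{i,j}=\begin{cases}
W_{s_i}\Omega^a_R&\text{if } e'\nmid j,\\
W_{\min(s_i,v)}\Omega^a_R&\text{if } e'\mid j\text{ and }j\ne j_i,\\
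W_{v+1}\Omega^a_R/V^v&\text{if } j=j_i .
\end{cases}
\]
Define $\beta_{i,j}\in\Phi^j_{2i+1}(P)$ to be the class of Lemma~\ref{lem:Key}
if its hypotheses hold, and to be $\epsilon([c]g_i)$ otherwise.

\begin{prop}\label{prop:Typical}
For regular $R$, the maps $\pair{\beta_{i,j}}{-}$ induce an isomorphism
\[
\bigoplus_{i\ge0}M_{i,j}^{n-1-2i}\xrightarrow{\cong}\Phi^j_n(T(R)).
\]
\end{prop}
\begin{proof}
By \eqref{eqn:Corep}, we have
$\pair{\epsilon([c]g_i)}{\omega}=\epsilon(\omega g_i)$ for all $\omega$. If
$e'\nmid j$, the assertion therefore follows from \eqref{eqn:LES} and
\eqref{eqn:Terms}. If $e'\mid j$ and $v=0$, both sides vanish.

Assume now that $e'\mid j$ and $v\ge1$. Then \eqref{eqn:LES} gives an exact
sequence
\begin{equation}\label{eqn:SES}
0\to\bigoplus_{i\ge0}D_i\,g_i\xrightarrow{\epsilon}\Phi^j_n(T(R))
\xrightarrow{\partial}\bigoplus_{i\ge1}D'_i\,g'_{i-1}\to0,
\end{equation}
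where, with $a=n-1-2i$,
\[
D_i=W_{s_i}\Omega_R^a/V^v,\qquad
D'_i=\ker\bigl(V^v\colon W_{s_{i-1}-v}\Omega_R^{a+1}\to
W_{s_{i-1}}\Omega_R^{a+1}\bigr).
\]
Both groups vanish for $a<0$, since $V$ is injective on Witt vectors. The
integers $p^rj$ with $r\ge v$ are multiples of $e$. Hence
\begin{equation}\label{eqn:Jump}
\max(s_i,v)-\max(s_{i-1},v)=
\begin{cases}1&\text{if } j=j_i,\\0&\text{otherwise.}\end{cases}
\end{equation}

If $s_{i-1}\le v$, then $D'_i=0$, and $M^a_{i,j}=D_i$ by \eqref{eqn:Jump}. In
this case $\pair{\beta_{i,j}}{-}$ is the inclusion of $D_i$ in
\eqref{eqn:SES}.

Suppose that $h=s_{i-1}-v\ge1$, and put $w=s_i-h$ and $\beta=\beta_{i,j}$. By
\eqref{eqn:Jump}, we have $w\in\{v,v+1\}$ and $M^a_{i,j}=W_w\Omega^a_R/V^v$.
Lemma~\ref{lem:Key} and \eqref{eqn:Corep} give, for all $\omega$,
\begin{equation}\label{eqn:Identities}
\pair{\beta}{F^h\omega}=\epsilon(\omega g_i),\qquad
\partial\pair{\beta}{\omega}=u\,(F^vdV^h\omega)\,g'_{i-1}.
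\end{equation}

We check that $\pair{\beta}{-}$ factors through $M^a_{i,j}$. Since
$dV^w=F^hdV^{s_i}$, the first identity gives
$\pair{\beta}{dV^w\eta}=\epsilon((dV^{s_i}\eta)g_i)=0$.

To treat the image of $V^v$, it suffices to show that
$\gamma=\pair{\beta}{V^v[c]}$ is zero. The second identity gives
$\partial\gamma=u(dV^h[c])g'_{i-1}=0$. So $\gamma=\epsilon(\xi g_i)$ for a
unique $\xi\in W_v(\F_p[c])$. By the first identity,
\[
\gamma(c^{p^h})=\pair{\beta}{F^hV^v[c]}=\epsilon((V^v[c])g_i)=0.
\]
The substitution $c\mapsto c^{p^h}$ is injective on $W_v(\F_p[c])$. Hence
$\xi=0$ and $\gamma=0$.

Finally, Lemma~\ref{lem:Exact} gives an exact sequence
\begin{equation}\label{eqn:Ext}
0\to D_i\xrightarrow{F^h}M^a_{i,j}\xrightarrow{F^vdV^h}D'_i\to0 .
\end{equation}
By \eqref{eqn:Identities}, $\pair{\beta}{-}$ maps it to \eqref{eqn:SES}. On the
outer terms, it induces the inclusions of the $i$-th summands, up to a unit.
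We sum over all $i$ and apply the five lemma.
\end{proof}

\begin{exm}\label{exm:Nonsplit}
Take $p=2$, $e=4$, $n=3$ and $i=j=1$. The first map of \eqref{eqn:Ext} is then
$F\colon W_2(R)\to W_2(R)$. Let $R$ be a field and let $f\in R$ be a
non-square. Then $F(V[f])=2[f]$, but $V[f]$ is not divisible by $2$. So the
extension in \eqref{eqn:HM} does not split, even as a sequence of abelian
groups.
\end{exm}

\section{Proofs of Theorem~\ref{thm:Main} and Corollary~\ref{cor:Main}}
\label{sec:Proofs}
We now combine the $p$-typical classes of \S~\ref{sec:Ext}. The first step is
to relate the classes with $i=0$ to the unit $1-cx$.

\begin{lem}\label{lem:Zero}
The generators $g_0$ can be chosen so that $\sum_j\beta_{0,j}(c^j)=1-cx$ in
$NK_1(B)$.
\end{lem}
\begin{proof}
Since $s_{-1}=0$, we have $\beta_{0,j}(c^j)=\epsilon([c]^jg_0)$. The class
$1-cx$ is the image of $1-x$ under $x\mapsto cx$. This is a map of pointed
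monoids, and it sends $N_m$ to $(\T/C_m)_+\wedge N_m$. At the stage $m=p^rj$,
the $j$-th component of $1-cx$ therefore belongs to the summand of $Q$ of
degree $m$ in $c$. By \eqref{eqn:LES} and \eqref{eqn:Terms}, this part of
$\Phi^j_1(Q)$ is generated by $\epsilon([c]^jg_0)$. So
$1-cx=\sum_ju_j\epsilon([c]^jg_0)$ for some integers $u_j$, and
\[
\pair{1-cx}{\omega}=\sum_ju_j\,\epsilon(\omega_jg_0).
\]

Let $f\in\F_p[t]$ be irreducible with $f(0)=1$. By Proposition~\ref{prop:CCM},
this map sends the cycle $\{f=0\}$ to the norm of $1-t^{-1}x$, which is $f(x)$.
So it maps $\W(\F_p)$ onto $\wt K_1(B)$. Hence $u_j$ is prime to $p$ whenever
$\Phi^j_1(T(\F_p))\ne0$. For the remaining $j$, either $g_0=0$ or $\Phi^j=0$,
and we may take $u_j=1$. We now replace each $g_0$ by $u_jg_0$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Main}}
Choose the $g_0$ as in Lemma~\ref{lem:Zero}. By \eqref{eqn:Typ}, the $j$-th
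factor of $\W_{S_i}\Omega^a_R/V_e\Omega^a_R$ is
\[
\begin{cases}
W_{s_i}\Omega^a_R&\text{if } e'\nmid j,\\
W_{\min(s_i,v)}\Omega^a_R&\text{if } e'\mid j\text{ and }j\ne e',\\
W_{v+1}\Omega^a_R/V^v&\text{if } j=e'.
\end{cases}
\]
Let $\rho_i$ be the permutation of $I_p$ which exchanges $e'$ and $j_i$ and
fixes everything else. We have $s_i>v$ for both $j=e'$ and $j=j_i$. So the
factor above is exactly $M^a_{i,\rho_i(j)}$. Put
\[
\beta_i=\sum_{j\in I_p}\beta_{i,\rho_i(j)}(c^j)\in NK_{2i+1}(B).
\]
The sum is finite, because $\beta_{i,j}=0$ for $j>(i+1)e$. As $\rho_0$ is the
identity, we have $\beta_0=1-cx$. Part (2) now follows from \eqref{eqn:Comp}
and Proposition~\ref{prop:Typical}.

By \eqref{eqn:Typ} and \eqref{eqn:Strict}, the kernel of the surjection
$\W_{(i+1)e}\Omega^a_R\to\W_{S_i}\Omega^a_R/V_e\Omega^a_R$ is the sum of the
images of $V_e$ and of the $dV_{re}$ with $r\ge2$. For geometric $R$, the map
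$\tau$ therefore identifies the left-hand sides of (1) and (2). By
Proposition~\ref{prop:CCM}, the resulting map on the $i$-th summand is
$cyc_{\beta_i}$. This proves (1). \qed

\subsection{Proof of Corollary~\ref{cor:Main}}
We first recall why $cyc_R=cyc_{1-cx}$; compare
\cite[Lemmas~7.1 and 7.2]{GK}. The boundary map identifies
$K_n(R[x]/(x^e),(x))$ with $K_{n-1}(R[x],(x^e))$. In the latter group,
$cyc_R(Z)$ is defined as the push-forward of $\{y_1,\dots,y_{n-1}\}$ along
$Z\to\A^1_R$. This map factors through the divisor $1-t^{-1}x=0$ of $\A^1_Z$,
whose class is the boundary of the unit $1-t^{-1}x$. The boundary map is
$K_*(Z)$-linear and commutes with the transfer from $Z$ to $R$. Hence
$cyc_R=cyc_{1-cx}$, and (1) follows from Theorem~\ref{thm:Main}.

By (1), the factorization in (2) exists if and only if
$dV_e\Omega_R^{n-2}\subset V_e\Omega_R^{n-1}$ in $\W_e\Omega^{n-1}_R$. This is
clear for $n=1$. It holds for $p\nmid e$ because $V_ed=e\,dV_e$. It also holds
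if $\Omega^{n-1}_R=0$, since then $\W_e\Omega_R^{n-1}=0$ by
\cite[I.3.9]{Illusie}. Conversely, suppose that it holds with $p\mid e$ and
$n\ge2$. Applying $F_e$ gives $d\Omega_R^{n-2}=0$, whence $\Omega_R^{n-1}=0$.

For (3), note that the maps $cyc_R$ are compatible as $e$ varies. Their kernels
form the zero pro-group, as $V_e\TCH^n(R,n;1)$ maps to zero in
$\TCH^n(R,n;e-1)$.

By \cite[Theorem~A]{H-tower}, the transition maps of \eqref{eqn:HM} are zero
on the left-hand term. On a middle summand with $i\ge1$, they are given by
restriction followed by multiplication by $p$-adic integers, one for each
factor of \eqref{eqn:Typ}. The valuations of these integers tend to infinity
with the exponent of the source. Applying this to $\F_p[c]$, we get
$\{NK_{2i+1}(\F_p[x]/(x^e))\}_e=0$ for $i\ge1$.

Given $e$ and $n$, we can thus find $e_1>e$ such that the classes $\beta_i$ of
level $e_1$ with $1\le i<n/2$ vanish at level $e$. By Theorem~\ref{thm:Main}
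at level $e_1$, the image of $K_n(R[x]/(x^{e_1}),(x))$ in
$K_n(R[x]/(x^e),(x))$ lies in the image of $cyc_R$. So the cokernels form the
zero pro-group as well. \qed

\section{The case of arbitrary fat points}\label{sec:Fat}
We return to a perfect field $k$ and an arbitrary fat point $B$. Throughout
\S\S~\ref{sec:Free} and \ref{sec:Fat-proof}, $R$ is a regular $k$-algebra.

\subsection{A freeness lemma}\label{sec:Free}

\begin{lem}\label{lem:Free}
The object $Q\otimes T(R)$ of $\sC$ is a direct sum of non-negative suspensions
of $P$.
\end{lem}
\begin{proof}
Let $M=\ker(\Omega^*_{R[c]}\to\Omega^*_R)$, so that
$\pi_*(Q\otimes T(R))=M[\sigma]$. We grade $M$ by the degree of forms and by
the weight in $c$. All weights that occur are positive. Consider the Cartier
filtration \cite[0.2.2]{Illusie}
\[
0=\sB_0\subset\sB_1\subset\cdots\subset\sZ_1\subset\sZ_0=M,
\]
in which $\sB_1$ and $\sZ_1$ consist of the exact and the closed forms. The
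iterated inverse Cartier operator $C^{-r}\colon M\to\sZ_r/\sB_r$ is a
semi-linear bijection which multiplies weights by $p^r$. It maps $\sZ_1$ onto
$\sZ_{r+1}/\sB_r$ and $\sB_1$ onto $\sB_{r+1}/\sB_r$. It is induced by $F^r$ on
$W\Omega^*_{R[c]}$, see \cite[I.3.3]{Illusie}.

Choose homogeneous forms in $M$ which give a $k$-basis of $M/\sZ_1$. Lift them
to elements $\omega_\alpha\in\TR_*(Q\otimes T(R))$ of the form
$\eta[c]^m+\eta'[c]^{m-1}d[c]$, with $\eta,\eta'\in W\Omega^*_R$. The images of
$F^r\omega_\alpha$ and $F^rd\omega_\alpha$ in $M$ are homogeneous. They give
bases of $\sZ_r/\sZ_{r+1}$ and $\sB_{r+1}/\sB_r$, respectively. In any fixed
weight, $\sZ_r=\sB_r$ for $r\gg0$. So these elements together form a $k$-basis
of $M$.

By \eqref{eqn:Corep}, the $\omega_\alpha$ define a map
$\bigoplus_\alpha\Sigma^{|\omega_\alpha|}P\to Q\otimes T(R)$. It is bijective
on homotopy groups by \eqref{eqn:Basis}.
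\end{proof}

\subsection{Proof of Theorem~\ref{thm:Fat}}\label{sec:Fat-proof}
For $T\in\sC$, consider the natural map
\[
\mu_T\colon NK_*(B)\otimes_\sR\W_*(T)\to\Phi_*(T).
\]
By \eqref{eqn:Tau} and Proposition~\ref{prop:CCM}, the map in the theorem is
$\mu_{T(R)}$. The map $\mu_Q$ is bijective by the definition of $\sR$. Hence
$\mu_T$ is bijective if $T$ is a suspension of the summand $P$.

We next show that $\mu_{T'}$ is bijective for $T'=Q\otimes T(R)$. Write
$T'=\bigoplus_\alpha T_\alpha$ as in Lemma~\ref{lem:Free}. By
Lemma~\ref{lem:Sums}(1), the composite
\[
\bigoplus_\alpha NK_*(B)\otimes_\sR\W_*(T_\alpha)\to
NK_*(B)\otimes_\sR\W_*(T')\xrightarrow{\mu_{T'}}\Phi_*(T')
\]
is bijective. So it suffices to show that the first arrow is surjective.

The middle group is generated by elements $\beta\otimes\omega$ with
$\beta\in\Phi_*(P)$ and $\omega\in\TR_*(T')$. Given $\beta$, choose $s$ as in
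Lemma~\ref{lem:Sums}(2). Then $\beta\otimes V^s\eta=\beta\otimes dV^s\eta=0$
for all $\eta$. Since $\TR^s$ commutes with direct sums, there is
$\omega'\in\bigoplus_\alpha\TR_*(T_\alpha)$ with the same image as $\omega$ in
$\TR^s_*(T')$. By \eqref{eqn:Strict} and \eqref{eqn:HKR} for $R[c]$, the
difference $\omega-\omega'$ lies in $V^s\TR_*(T')+dV^s\TR_*(T')$. Thus
$\beta\otimes\omega=\beta\otimes\omega'$, as required. It follows that
$\mu_{T''}$ is also bijective for the summand $T''=P\otimes T(R)$ of $T'$.

Let $\phi\colon P\to P$ be induced by the $k$-algebra map $c\mapsto c^p$, and
let $\ev\colon P\to T(k)$ be induced by $c\mapsto1$. Then $\ev\circ\phi=\ev$.
On the basis \eqref{eqn:Basis}, $\phi$ sends $c^{p^r}$ to $c^{p^{r+1}}$ and
kills the 1-forms. So $1-\phi$ is injective on $\pi_*P$, and $\ev$ identifies
its cokernel with $k[\sigma]$. After tensoring with $T(R)$, we obtain a cofiber
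sequence
\[
T''\xrightarrow{1-\phi}T''\xrightarrow{\ev}T(R).
\]
The map $\ev$ is surjective on $\TR_*$, because $\ev([c]\omega)=\omega$. It is
therefore surjective on $NK_*(B)\otimes_\sR\W_*(-)$.

Suppose that $\mu_{T(R)}(z)=0$, and write $z=\ev(z')$. Since $\Phi$ is exact
and $\mu_{T''}$ is bijective, $z'$ lies in the image of $1-\phi$. Hence $z=0$,
and $\mu_{T(R)}$ is injective.

The map $T'\to T(R)$ given by $c\mapsto1$ is also surjective on $\W_*$. As
$\mu_{T'}$ is bijective, the image of $\mu_{T(R)}$ is the image of
$\Phi_*(T')=NK_*(B\otimes_kR)$.

If $B$ is graded with $B_0=k$, we use the homotopy trick of Swan and Weibel.
The homomorphism $B\to B[c]$ given by $b\mapsto bc^{\deg b}$ induces a map
$\wt K_*(B\otimes_kR)\to NK_*(B\otimes_kR)$. This map is a section of
$c\mapsto1$, so $\mu_{T(R)}$ is surjective. \qed

\subsection{Necessity of the hypotheses}\label{sec:Sharp}

\begin{remk}
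Let $R$ be a quotient of $A=\F_p[z_1,\dots,z_l]$, and let $e\ge2$. Suppose that
Theorem~\ref{thm:Main}(2) holds for $R$ and all $n$, compatibly with $A\to R$.
We show that $R$ is regular.

Since $\W_S\Omega^*_A\to\W_S\Omega^*_R$ is surjective, so is
$\Phi_*(T(A))\to\Phi_*(T(R))$ for $B=\F_p[x]/(x^e)$. Let $j$ be prime to $pe$
and let $T$ be connective. In degrees at most $2\lfloor(pj-1)/e\rfloor$, the
limit defining $\Phi^j(T)$ is attained at $r=0$ (see \cite[\S~2]{H-tower}). By
\eqref{eqn:Stage}, its value there is $\Sigma^{2\lfloor(j-1)/e\rfloor+1}T$.
Letting $j$ grow, we see that $\pi_*T(A)\to\pi_*T(R)$ is surjective.

So $\pi_*T(R)$ is a finitely generated $A[\sigma]$-module. The Hochschild
homology ${\rm HH}_*(R/\F_p)=\pi_*(T(R)/\sigma)$ therefore vanishes in large
degrees. By the theorem of Avramov and Vigu\'e-Poirrier \cite{AV}, this forces
$R$ to be smooth.
\end{remk}

\begin{remk}
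Let $\Gamma$ be a finite $p$-group with $\kappa$ conjugacy classes and with
Bogomolov multiplier ${\rm B}_0(\Gamma)\ne0$. The group
$\wt K_1(\F_q[\Gamma])$ is the abelianization of $1+I$, where $I$ is the
augmentation ideal. By \cite{GJJ}, it has order
$q^{\kappa-1}|{\rm B}_0(\Gamma)|$ for every power $q$ of $p$. We show that the
map of Theorem~\ref{thm:Fat} is not surjective for $B=\F_p[\Gamma]$ and
$R=\ov{\F}_p$.

Suppose that it is. As ${\rm Fr}_q-1$ is surjective on $\W(\ov{\F}_p)$, it is
then surjective on $\wt K_*(\ov{\F}_p[\Gamma])$. Now $T(\F_q)$ is the fiber of
${\rm Fr}_q-1$ on $T(\ov{\F}_p)$, and $\Phi$ is exact. So
$\wt K_1(\F_q[\Gamma])$ is the group of ${\rm Fr}_q$-invariants in
$\wt K_1(\ov{\F}_p[\Gamma])$. These invariants are the $\F_q$-points of the
abelianization of the connected unipotent group $1+I$. Their number is
$q^\delta$ with $\delta$ independent of $q$, a contradiction.
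\end{remk}

\end{document}
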